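# Growth of the vorticity in integral norms for an open dense set of axisymmetric and stratified inviscid flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study axisymmetric solutions of the three-dimensional incompressible Euler equations in an axially periodic cylinder. If the initial swirl is not constant on the wall, then the enstrophy and the running maximum of the vorticity are both at least $ct^2-C$ throughout the lifespan. Between two cylinders the $L^1$ norm of the vorticity grows at least linearly, and in a global solution almost every vortex line that crosses a wall is stretched without bound. No parity, sign or size condition is needed. The admissible data form an open dense set, which gives Yudovich's conjecture on the loss of smoothness for this class of flows, in the enstrophy norm.

For the inviscid Boussinesq equations in a periodic channel, a density that is not constant on one wall forces linear growth of the vorticity in $L^1$ and quadratic growth of the running maximum of the density gradient. We also treat an infinite pipe and the variable-density Euler equations. The proofs express the vorticity carried by a level curve through the time-integrated height of its particles, which incompressibility bounds from below.

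## 1. Introduction

### 1.1. The problem and earlier results

We are concerned with the growth of vorticity in ideal incompressible flows bounded by a straight wall. The first model is the Euler system in a cylinder $D\subset\mathbb R^2\times\mathbb T_L$,

$$
\partial_tu+u\cdot\nabla u+\nabla p=0,\qquad \operatorname{div}u=0,\qquad u\cdot n|_{\partial D}=0, \tag{1.1}
$$

restricted to axisymmetric velocities. The second is the Boussinesq system in a periodic channel $\Omega$,

$$
\begin{cases}
\partial_tu+u\cdot\nabla u+\nabla p=-\rho\,e_2,\qquad \partial_t\rho+u\cdot\nabla\rho=0,\\
\operatorname{div}u=0,\qquad u_2|_{\partial\Omega}=0 .
\end{cases}\tag{1.2}
$$

In both, $u$ is the velocity, $p$ the pressure and $\omega=\operatorname{curl}u$ the vorticity. In (1.2), $\rho$ is the density.

Yudovich conjectured that ideal flows lose smoothness for a substantial set of data, large enough to contain arbitrarily small disturbances of every steady flow [19, 14]; see also [7]. For planar homogeneous flows the conjecture concerns the vorticity gradient. With swirl or stratification the vorticity itself can grow. One may then ask whether it does so in an integral norm, such as the enstrophy $\|\omega\|_{L^2}^2$, for typical data.

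For the planar Euler equations, Nadirashvili [15] found wandering solutions, and Kiselev and Šverák [11] obtained double exponential gradient growth. Drivas, Elgindi and Jeong [8] proved generic growth near stable steady states. Alazard and Said [1] established loss of regularity on a dense $G_\delta$ set.

In the periodic cylinder, Luo and Hou [12] observed a singularity at the wall, and Chen and Hou [4] proved blow-up for a class of smooth data with a reflection symmetry. Further blow-up constructions appear in [2, 20]. For flows without swirl in $\mathbb R^3$, growth under odd symmetry and a sign condition was studied in [6, 9]. Near stratified Couette flow, Bedrossian, Bianchini, Coti Zelati and Dolce [3] proved growth of order $t^{1/2}$ on a long finite time interval.

The closest work is that of Kiselev, Park and Yao [10]. For (1.2) they assume that $\rho_0$ is even and $\omega_0$ is odd in $x_1$, together with sign conditions. They obtain $\|\omega(t)\|_{L^p}\gtrsim t^{3-2/p}$ and $\sup_{\tau\le t}\|\nabla\rho(\tau)\|_{L^\infty}\gtrsim t^2$, and they prove an analogous vorticity bound for (1.1) between two cylinders. The symmetry provides a fixed invariant rectangle whose circulation is monotone. Such data lie in a subspace of infinite codimension.

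Without symmetry, linear growth of the vorticity *on the wall* is elementary, because the source term keeps its sign along each wall trajectory. Local Lyapunov functions of this type go back to Yudovich [19], and the same sign property is used in the wall model of [5]. That argument concerns a set of measure zero and gives no bound for $\|\omega\|_{L^p}$ with $p<\infty$. To our knowledge, growth in such a norm was not known on any open set of data for (1.1) or (1.2).

We prove it on an explicit open dense set.

(i) *Integral norms.* A nonconstant wall trace of the swirl or density forces linear growth of the vorticity in $L^2$, and in $L^1$ when the domain contains no axis (Theorems 1.1 and 1.3). For $p=1$ this is the rate of [10]. We do not recover their faster rates for $p>1$.

(ii) *Supremum norms.* The same condition gives quadratic growth of the running maximum of $|\omega|$ in (1.1) and of $|\nabla\rho|$ in (1.2).

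(iii) *Genericity.* The condition fails only on a closed subspace of infinite codimension. In particular, every steady flow in these classes has arbitrarily small perturbations that blow up or have unbounded enstrophy (Corollary 1.5).

### 1.2. Assumptions and notation

Write $\mathbb T_L=\mathbb R/L\mathbb Z$, and let $(r,\varphi,z)$ be cylindrical coordinates. We use the following assumptions.

**(A1)** The cylinder is $D=\{R_0<r<R,\ z\in\mathbb T_L\}$ with $R_0>0$, or $D=\{r<R,\ z\in\mathbb T_L\}$, in which case we put $R_0=0$. The channel is $\Omega=\mathbb T_L\times(0,h)$. A *wall* is a component of the boundary.

**(A2)** The solution is classical on $[0,T_*)$, with $T_*\le\infty$: the velocity and the density are continuous in time with values in $C^1$ of the closed domain. Solutions of (1.1) are axisymmetric.

**(A3)** The swirl $u_0^\varphi$ in (1.1), or the density $\rho_0$ in (1.2), is not constant on at least one wall.

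The usual local solutions in $H^s$ satisfy (A2), with $s>5/2$ for (1.1) and $s>2$ for (1.2); see [13, 18] for the Euler equations. Only (A2) is used below. The constants $c,C>0$ depend on the domain and the initial data, and not on $t$ or $T_*$.

*Energy.* For (1.1) the norm $\|u\|_{L^2}$ is conserved. For (1.2) the quantity $\frac12\|u\|_{L^2}^2+\int\rho x_2$ is conserved. Since $\|\rho\|_{L^\infty}$ is constant, $\|u\|_{L^2}$ stays bounded.

*Axisymmetric variables.* Put $\Gamma=ru^\varphi$ and $D_t=\partial_t+u^r\partial_r+u^z\partial_z$. Then [13]

$$
\omega^r=-\frac{\partial_z\Gamma}{r},\quad \omega^z=\frac{\partial_r\Gamma}{r},\quad \omega^\varphi=\partial_zu^r-\partial_ru^z,\qquad
D_t\Gamma=0,\quad D_t\frac{\omega^\varphi}{r}=\frac{\partial_z(\Gamma^2)}{r^4}. \tag{1.3}
$$

### 1.3. Statement of the main results

#### A. Axisymmetric Euler flows

**Theorem 1.1.** *Let $u$ solve (1.1) under (A1)–(A3).*

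1. *(Enstrophy.) For all $0\le t<T_*$,*
$$
\|\omega^\varphi(t)\|_{L^2(D)}\ge ct-C .
$$
*If $R_0>0$, the same bound holds in $L^1(D)$.*

2. *(Maximum vorticity.) For all $0\le t<T_*$,*
$$
\sup_{0\le\tau\le t}\|\omega(\tau)\|_{L^\infty(D)}\ge ct^2-C .
$$

3. *(Vortex lines.) Let $R_0>0$ and $T_*=\infty$. For almost every $a\in\partial D$ with $\omega_0(a)\cdot n\ne0$, the following holds. If $\mathcal C$ is any arc of positive length of the initial vortex line, starting at $a$, and $\mathcal C_t$ is its image under the flow, then*
$$
\limsup_{t\to\infty}t^{-1}\operatorname{length}(\mathcal C_t)>0 .
$$

*The constants in (1) and (2) can be chosen uniformly on a $C^1$ neighborhood of $u_0$.*

**Theorem 1.2.** *Replace $\mathbb T_L$ by $\mathbb R$ in the definition of $D$. Let $u$ solve (1.1) under (A2)–(A3), with $\|u(t)\|_{L^2}\le\|u_0\|_{L^2}<\infty$. Then*
$$
\|\omega^\varphi(t)\|_{L^2(D)}\ge c\log(1+t)-C\qquad(0\le t<T_*).
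$$

#### B. Stratified flows

**Theorem 1.3.** *Let $(u,\rho)$ solve (1.2) under (A1)–(A3), and let $X_t$ be its flow.*

1. *(Total vorticity.) Let $U$ be any neighborhood in $\overline\Omega$ of a wall point at which $\partial_1\rho_0\neq0$. With constants that also depend on $U$,*
$$
\|\omega(t)\|_{L^1(\Omega)}\ge\int_{X_t(U)}|\omega(t)|\ge ct-C\qquad(0\le t<T_*).
$$

2. *(Density gradient.) For all $0\le t<T_*$,*
$$
\sup_{0\le\tau\le t}\|\nabla\rho(\tau)\|_{L^\infty(\Omega)}\ge ct^2-C .
$$

*The constants can be chosen uniformly on a $C^1$ neighborhood of $(u_0,\rho_0)$.*

The mechanism does not depend on the Boussinesq approximation. Consider in $\Omega$ the system

$$
\rho(\partial_tu+u\cdot\nabla u)+\nabla p=-\rho\,e_2,\quad \partial_t\rho+u\cdot\nabla\rho=0,\quad \operatorname{div}u=0,\quad u_2|_{\partial\Omega}=0. \tag{1.4}
$$

**Theorem 1.4.** *Let $\theta_0\in C^1(\overline\Omega)$ be nonconstant on the lower wall. There is $\eta>0$ with the following property. If $\rho_0=1+\delta\theta_0$ with $0<\delta\le\eta$, and $\|u_0\|_{L^2}\le\eta$, then every solution of (1.4) satisfying (A2) obeys*
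$$
\|\omega(t)\|_{L^1}+\|\nabla\rho(t)\|_{L^2}\ge ct-C\qquad(0\le t<T_*).
$$

#### C. Genericity and instability

Let $\mathcal X$ be the space of admissible data for (1.1) or (1.2) in one of the following classes: $H^s$ with $s$ as in Section 1.2, $C^{k,\alpha}$ with $k\ge1$, or $C^\infty$. Admissible means that the velocity is solenoidal, tangent to the walls and, for (1.1), axisymmetric. Let $\mathcal O\subset\mathcal X$ be the set of data satisfying (A3).

**Corollary 1.5.** *Assume (A1).*

1. *The set $\mathcal O$ is open and dense. Its complement is a closed linear subspace of infinite codimension.*
2. *Every global classical solution with data in $\mathcal O$ satisfies $\liminf_{t\to\infty}t^{-m}\|u(t)\|_{H^m}>0$ for all $m\ge1$.*
3. *Every point of $\mathcal O$ has a neighborhood to which no solution starting in it returns after a fixed time.*
4. *Every steady flow in $\mathcal X$ has arbitrarily small real-analytic perturbations for which the classical solution either is not global or has enstrophy tending to infinity.*

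**Remark 1.6.** Condition (A3) cannot be dropped, since stratified shear flows and columnar vortices are steady. The shape of the wall also matters. Rigid rotation in a ball, and the state $u=0$, $\rho=-x_2$ in a disk, are steady and have nonconstant wall traces. Our bounds hold up to $T_*$ and do not decide whether $T_*$ is finite.

### 1.4. Proof overview

Section 2 writes all the models as a transported scalar $\theta$ that generates vorticity through a potential $\Phi$. A level curve of $\theta$ that ends on a wall stays attached to it. The vorticity generated along such a curve, between the wall and a given particle, equals the time integral of the potential difference between the two ends.

On a straight wall $\Phi$ attains its minimum, so this difference is nonnegative. A single particle may approach the wall, but a band of particles keeps its area and therefore a positive mean height. Averaging over the band gives linear growth, however much the band is folded.

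Section 3 carries out this argument and analyzes an ordinary differential system on the wall. Section 4 deduces the theorems, and Section 5 proves the corollary.

## 2. Preliminaries

Let $S=\mathbb T_L\times[0,Y)$ with coordinates $(x,y)$ and $Y<\infty$, and set $\{f,g\}=\partial_xf\,\partial_yg-\partial_yf\,\partial_xg$. We consider the system

$$
(\partial_t+v\cdot\nabla)\theta=0,\qquad(\partial_t+v\cdot\nabla)\zeta=\{\Phi,\theta\},\qquad \operatorname{div}v=0,\qquad v_2|_{y=0}=0. \tag{2.1}
$$

Here $v,\theta,\Phi$ and their first spatial derivatives are continuous on $[0,T_*)\times S$, and so is $\zeta$. The flow $X_t$ of $v$ is assumed to map $S$ onto itself. It is then an area-preserving $C^1$ diffeomorphism that preserves $\{y=0\}$. Except in the proof of Theorem 1.4, we also have, for a constant $g>0$,

$$
\Phi=\Phi(y),\qquad\Phi(0)=0,\qquad\Phi'\ge g,\qquad \partial_yv_1=-\zeta\ \text{ on }\{y=0\}. \tag{2.2}
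$$

**Lemma 2.1.** *Under (A1)–(A2), each of the following choices satisfies (2.1)–(2.2) and places the indicated wall at $y=0$.*

| Wall | $(x,y)$ | $v$ | $\theta$ | $\zeta$ | $\Phi$ |
|---|---|---|---|---|---|
| $x_2=0$ | $(x_1,\,x_2)$ | $(u_1,u_2)$ | $\rho$ | $\omega$ | $y$ |
| $x_2=h$ | $(x_1,\,h-x_2)$ | $(u_1,-u_2)$ | $-\rho$ | $-\omega$ | $y$ |
| $r=R$ | $(z,\frac{R^2-r^2}2)$ | $(u^z,-ru^r)$ | $\Gamma^2$ | $-\omega^\varphi/r$ | $\frac12(r^{-2}-R^{-2})$ |
| $r=R_0>0$ | $(z,\frac{r^2-R_0^2}2)$ | $(u^z,ru^r)$ | $-\Gamma^2$ | $\omega^\varphi/r$ | $\frac12(R_0^{-2}-r^{-2})$ |

*In the last two cases the volume element of $D$, integrated over the angle, is $2\pi\,dx\,dy$. Under (A3), $\theta_0(\cdot,0)$ is nonconstant for one of these choices.*

*Proof.* In the channel, $\omega=\partial_1u_2-\partial_2u_1$ satisfies $(\partial_t+u\cdot\nabla)\omega=-\partial_1\rho$, and $\omega=-\partial_2u_1$ on the walls. This gives the first two rows with $g=1$.

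In the third row $\partial_y=-r^{-1}\partial_r$, and in the fourth $\partial_y=r^{-1}\partial_r$. In both, $\operatorname{div}v=\partial_zu^z+r^{-1}\partial_r(ru^r)=0$ and $\Phi'=r^{-4}\ge R^{-4}$. The transport equations follow from (1.3), and $\omega^\varphi=-\partial_ru^z$ on the walls.

The omitted set $\{y=Y\}$ is the other wall or the axis. It is invariant under the flow, and hence so is $S$. Finally, a continuous function on a circle is constant if its square is constant. ∎

The next lemma is the simplest case of the bathtub principle.

**Lemma 2.2.** *Let $J$ be an interval or a circle of length $\ell$, and let $E\subset J\times[0,Y)$ be measurable. Then $\int_Ey\ge|E|^2/(2\ell)$.*

*Proof.* We have
$$
\int_Ey=\int_0^\infty|E\cap\{y>s\}|\,ds\ge\int_0^\infty(|E|-\ell s)_+\,ds=\frac{|E|^2}{2\ell}. \qquad ∎
$$

The following formula is a classical Lagrangian form of Bjerknes' circulation theorem; compare [16].

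**Lemma 2.3.** *For a solution of (2.1), put $\Lambda(t,a)=\int_0^t\Phi(\tau,X_\tau(a))\,d\tau$. Then*
$$
\zeta(t,X_t(a))=\zeta_0(a)+\{\Lambda(t,\cdot),\theta_0\}(a). \tag{2.3}
$$

*Proof.* A continuous solution of a transport equation with $C^1$ velocity and continuous source is given by integration along characteristics. Since $\det DX_\tau=1$ and $\theta(\tau)\circ X_\tau=\theta_0$, we have $\{\Phi,\theta\}\circ X_\tau=\{\Phi\circ X_\tau,\theta_0\}$. Integrate in $\tau$. ∎

### A band of level curves attached to the wall

Suppose that $\theta_0(\cdot,0)$ is not constant. Pick $x_*$ with $\partial_x\theta_0(x_*,0)\ne0$. After moving $x_*$ by an arbitrarily small amount, we also have $\theta_0(x_*,0)\neq0$. The reflection $x\mapsto-x$, with $v_1\mapsto-v_1$ and $\zeta\mapsto-\zeta$, preserves (2.1) and (2.2). We may therefore assume $\partial_x\theta_0(x_*,0)<0$.

By continuity there are an arbitrarily small rectangle $Q=[x_*-d,x_*+d]\times[0,\varepsilon]$, constants $0<\beta<K$, and a compact interval $I\not\ni0$ of positive length such that

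$$
\begin{gathered}
-K<\partial_x\theta_0<-\beta\quad\text{in }Q,\\
\theta_0(x_*+d,y)<\min I,\qquad\max I<\theta_0(x_*-d,y)\qquad(0\le y\le\varepsilon).
\end{gathered}\tag{2.4}
$$

Fix also $Z>\max_Q|\zeta_0|$. All these inequalities are strict. They therefore hold with the same $Q,\beta,K,I,Z$ on a $C^1$ neighborhood of the data.

For $k\in I$, the set $\{\theta_0=k\}\cap Q$ is a $C^1$ graph $\gamma_k(y)=(\xi(k,y),y)$ over $0\le y\le\varepsilon$. Let $B$ be the union of these curves. In the coordinates $(k,y)$ its area element is $da=|\partial_x\theta_0|^{-1}dk\,dy$, so
$$
|B|\ge\varepsilon|I|/K. \tag{2.5}
$$
For $a=\gamma_k(y)\in B$, let $\pi(a)=\gamma_k(0)$ be the foot of its level curve.

**Lemma 2.4.** *Write $\tilde\zeta(t,a)=\zeta(t,X_t(a))-\zeta_0(a)$. For $k\in I$ and $0\le y\le\varepsilon$,*
$$
\int_0^y\frac{\tilde\zeta(t,\gamma_k(s))}{|\partial_x\theta_0(\gamma_k(s))|}\,ds=\Lambda(t,\gamma_k(y))-\Lambda(t,\gamma_k(0)). \tag{2.6}
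$$
*Consequently,*
$$
\int_{X_t(B)}|\zeta(t)|\ \ge\ \frac1\varepsilon\int_B\big[\Lambda(t,a)-\Lambda(t,\pi(a))\big]\,|\partial_x\theta_0(a)|\,da-Z|B|. \tag{2.7}
$$

*Proof.* Since $\partial_y\xi=-\partial_y\theta_0/\partial_x\theta_0$ and $\partial_x\theta_0<0$,
$$
\frac{d}{dy}\Lambda(t,\gamma_k(y))=\partial_y\Lambda-\frac{\partial_x\Lambda\,\partial_y\theta_0}{\partial_x\theta_0}=\frac{\{\Lambda,\theta_0\}}{|\partial_x\theta_0|}.
$$
Thus (2.3) gives (2.6). Integrate (2.6) over $(k,y)\in I\times(0,\varepsilon)$. By Fubini's theorem,
$$
\int_B(\varepsilon-a_2)\,\tilde\zeta(t,a)\,da=\int_B\big[\Lambda(t,a)-\Lambda(t,\pi(a))\big]\,|\partial_x\theta_0(a)|\,da .
$$
Since $X_t$ preserves area, the left side is at most $\varepsilon\int_{X_t(B)}|\zeta(t)|+\varepsilon Z|B|$. ∎

## 3. Growth in the band and on the wall

Throughout this section we assume (2.1), (2.2) and (2.4). Wall particles stay on the wall, where $\Phi=0$. Hence
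$$
\Lambda(t,\pi(a))=0,\qquad\Lambda(t,a)\ge g\int_0^tX_{\tau,2}(a)\,d\tau\ge0, \tag{3.1}
$$
where $X_{\tau,2}$ is the $y$ component of the flow. Inserting this into (2.7) gives
$$
\int_{X_t(B)}|\zeta(t)|\ \ge\ \frac{g\beta}{\varepsilon}\int_0^t\Big(\int_{X_\tau(B)}y\Big)\,d\tau-Z|B|. \tag{3.2}
$$

### 3.1. Integral growth

**Proposition 3.1.** *For all $0\le t<T_*$,*
$$
\frac1{|B|}\int_{X_t(B)}|\zeta(t)|\ \ge\ \frac{g\beta|I|}{2LK}\,t-Z .
$$

*Proof.* Lemma 2.2 gives $\int_{X_\tau(B)}y\ge|B|^2/(2L)$ for every $\tau$. Substitute this into (3.2), divide by $|B|$ and use (2.5). ∎

**Proposition 3.2.** *If $T_*=\infty$, then for almost every $k\in I$ and every $0<\varepsilon'\le\varepsilon$,*
$$
\limsup_{t\to\infty}\frac1t\int_0^{\varepsilon'}\big|\zeta\big(t,X_t(\gamma_k(y))\big)\big|\,dy>0 .
$$

*Proof.* Let $N$ be the Borel set of $a\in B$ for which $\Lambda(t,a)/t\to0$. By (3.1), the averages $t^{-1}\int_0^tX_{\tau,2}(a)\,d\tau$ tend to zero on $N$. They are bounded by $Y$, so their integrals over $N$ tend to zero. By Lemma 2.2 these integrals are at least $|N|^2/(2L)$. Hence $|N|=0$.

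For almost every $k$, therefore, $\gamma_k(y)\notin N$ for almost every $y$. Choose such a $y<\varepsilon'$. By (2.6) and (3.1),
$$
\beta\Lambda(t,\gamma_k(y))\le\int_0^{\varepsilon'}\big|\zeta\big(t,X_t(\gamma_k(s))\big)\big|\,ds+\varepsilon Z .
$$
Divide by $t$ and take the upper limit. ∎

### 3.2. Quadratic growth on the wall

**Proposition 3.3.** *Let $M(t)=\sup_{\tau\le t}\max_{\{y=0\}}|\nabla\theta(\tau)|$. There are $c,t_0>0$, depending only on $g,L,|I|,K,Z$, such that $M(t)\ge ct^2$ for $t_0\le t<T_*$.*

*Proof.* *The wall system.* Along the wall trajectory starting at $\gamma_k(0)$, set
$$
P=-\partial_x\theta,\qquad W=\partial_x\theta\,\partial_y\theta .
$$
Along any trajectory $\nabla\theta=(DX_\tau)^{-T}\nabla\theta_0$, so $\frac d{d\tau}\partial_i\theta=-\partial_iv\cdot\nabla\theta$. On the wall we have $\partial_xv_2=0$, $\partial_yv_2=-\partial_xv_1$ and $\partial_yv_1=-\zeta$. It follows that
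$$
\tfrac{d}{d\tau}\partial_x\theta=-\partial_xv_1\,\partial_x\theta,\qquad
\tfrac{d}{d\tau}\partial_y\theta=\zeta\,\partial_x\theta+\partial_xv_1\,\partial_y\theta .
$$
Thus $P$ stays positive, and
$$
\dot\zeta=\Phi'(0)P\ge gP,\qquad\dot W=\zeta P^2. \tag{3.3}
$$

*Choice of a trajectory.* Let $x(\tau,k)$ be the position of this particle. Differentiating $\theta(\tau,x(\tau,k),0)=k$ gives $\partial_kx=-1/P$. The particles with $k\in I$ fill an arc of $\mathbb T_L$, so $\int_IP^{-1}dk\le L$ at every time.

Fix $t$, and put $A=L/|I|$ and $M=M(t)$. By Fubini's theorem there is $k\in I$ with $\int_0^tP^{-1}d\tau\le At$. We follow this trajectory. On each subinterval $J\subset[0,t]$ of length $t/3$, two applications of the Cauchy–Schwarz inequality give
$$
\int_JP\,d\tau\ge\frac t{9A},\qquad\int_JP^2\,d\tau\ge\frac{t}{27A^2}. \tag{3.4}
$$

*The first two thirds.* Put $b=g/(18A)$ and assume $t\ge t_0:=Z/b$. By (3.3) and (3.4), $\zeta\ge2bt-Z\ge bt$ on $[t/3,t]$. The function $\zeta$ is increasing, so it is negative at most on an initial interval. On that interval,
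$$
\int|\zeta|P^2\,d\tau\le\frac Mg\int|\zeta|\,\dot\zeta\,d\tau\le\frac{MZ^2}{2g}.
$$
Also $|W(0)|\le KM$. With $C_1=K+Z^2/(2g)$, we obtain
$$
W(2t/3)\ge\frac{bt^2}{27A^2}-C_1M .
$$
If $C_1M\ge bt^2/(54A^2)$, the proof is complete. Otherwise $W(2t/3)\ge bt^2/(54A^2)$.

*The last third.* On $[2t/3,t]$ we now have $0<W\le PM$. Therefore
$$
-\frac d{d\tau}\frac1W=\frac{\zeta P^2}{W^2}\ge\frac{bt}{M^2}.
$$
Integration gives $1/W(2t/3)\ge bt^2/(3M^2)$, and hence $M^2\ge b^2t^4/(162A^2)$. ∎

## 4. Axisymmetric and stratified flows

### 4.1. Proof of Theorem 1.1

Use the row of Lemma 2.1 for a wall on which the swirl is not constant.

(1) Let $\mathcal B_t\subset D$ be the solid of revolution corresponding to $X_t(B)$. Proposition 3.1 and (2.5) give
$$
\int_{\mathcal B_t}\frac{|\omega^\varphi|}{r}=2\pi\int_{X_t(B)}|\zeta|\ge ct-C .
$$
If $R_0>0$, the $L^1$ bound follows from $r\ge R_0$.

In the solid cylinder the band may approach the axis, and we use the energy. On $\mathcal B_t$ we have $|\Gamma|\ge\kappa:=\min_{k\in I}|k|^{1/2}>0$, that is, $1/r\le|u^\varphi|/\kappa$. Hence, for either type of cylinder,
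$$
\int_{\mathcal B_t}\frac{|\omega^\varphi|}{r}\le\frac1\kappa\,\|u_0\|_{L^2}\|\omega^\varphi(t)\|_{L^2}. \tag{4.1}
$$

(2) By (1.3), $|\partial_x\theta|=2r|\Gamma||\omega^r|$ and $|\partial_y\theta|=2|\Gamma||\omega^z|$. Since $\|\Gamma\|_{L^\infty}$ is conserved, $|\nabla\theta|\le C|\omega|$. Apply Proposition 3.3.

The constants in (1) and (2) involve only the domain, the parameters $Q,\beta,K,I,Z$, and upper bounds for $\|u_0\|_{L^2}$ and $\|\Gamma_0\|_{L^\infty}$. They are therefore locally uniform in $C^1$.

(3) On a wall, $\omega_0\cdot n\ne0$ means $\partial_z\Gamma_0\ne0$. The points of this set where $\Gamma_0=0$ form at most countably many circles. The remaining points are covered by the feet of countably many bands, so it suffices to treat one band.

A vortex line of $\omega_0$ that starts at the foot of $\gamma_k$ has meridional projection $\gamma_k$ as long as it lies over $Q$, because $\omega_0\cdot\nabla\Gamma_0=0$. Parametrize it by $\sigma$, so that its tangent vector is $\pm\omega_0$. Then
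$$
\Big|\frac{dy}{d\sigma}\Big|=r|\omega_0^r|=\frac{|\partial_x\theta_0|}{2|\Gamma_0|}\le\frac K{2\kappa}.
$$
By Cauchy's vorticity formula, the tangent vector of the transported line in this parametrization is $\pm\omega(t)$. If $\mathcal C$ covers $0\le y\le\varepsilon'$, it follows that
$$
\operatorname{length}(\mathcal C_t)\ge\frac{2\kappa R_0}{K}\int_0^{\varepsilon'}\big|\zeta\big(t,X_t(\gamma_k(y))\big)\big|\,dy .
$$
Proposition 3.2 completes the proof. ∎

### 4.2. Proof of Theorem 1.2

Periodicity was not used in the derivation of (3.2) or (4.1). We only need a new lower bound for $\int_{X_\tau(B)}y$. By the energy bound,
$$
\int_B|X_{\tau,1}(a)-a_1|\,da\le\int_0^\tau\!\!\int_{X_s(B)}|u^z|\,dx\,dy\,ds\le C\tau .
$$
By Chebyshev's inequality, at least half of $X_\tau(B)$ lies in $\{|x-x_*|\le C'(1+\tau)\}$ for a suitable $C'$. Lemma 2.2 then gives $\int_{X_\tau(B)}y\ge c/(1+\tau)$. Insert this into (3.2) and use (4.1). ∎

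### 4.3. Proof of Theorem 1.3

Use the first or second row of Lemma 2.1, and choose $Q$ inside $U$. Then $|\zeta|=|\omega|$ and $|\nabla\theta|=|\nabla\rho|$. Part (1) follows from Proposition 3.1 and (2.5), and part (2) from Proposition 3.3. The constants are locally uniform because (2.4) is stable in $C^1$. ∎

### 4.4. Proof of Theorem 1.4

Let $q=\operatorname{curl}(\rho u)$. The momentum equation reads $(\partial_t+u\cdot\nabla)(\rho u)=-\nabla p-\rho e_2$. Since $\operatorname{div}u=0$,
$$
\partial_1u\cdot\nabla(\rho u_2)-\partial_2u\cdot\nabla(\rho u_1)=\{\tfrac12|u|^2,\rho\}.
$$
Taking the curl therefore gives
$$
(\partial_t+u\cdot\nabla)q=\{x_2-\tfrac12|u|^2,\rho\}.
$$
Thus (2.1) holds with $v=u$, $\theta=(\rho-1)/\delta$, $\zeta=q/\delta$ and $\Phi=y-\frac12|u|^2$. The band $B$ and the constants $\varepsilon,\beta,K$ depend only on $\theta_0$.

On the lower wall $\Phi\le0$, so $\Lambda(t,\pi(a))\le0$. By (2.7) and Lemma 2.2,
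$$
\|q(t)\|_{L^1}\ge\frac{\delta}{\varepsilon}\int_0^t\Big(\frac{\beta|B|^2}{2L}-\frac K2\|u(\tau)\|_{L^2}^2\Big)d\tau-C. \tag{4.2}
$$
For small $\eta$ we have $\frac12\le\rho\le2$. Conservation of $\int(\frac12\rho|u|^2+\rho x_2)$ then gives
$$
\tfrac14\|u(\tau)\|_{L^2}^2\le\|u_0\|_{L^2}^2+\delta\int(\theta_0-\theta(\tau))\,x_2\le\eta^2+\eta Lh^2\|\theta_0\|_{L^\infty}.
$$
After a further decrease of $\eta$, the integrand in (4.2) is at least $\beta|B|^2/(4L)$. The theorem follows from
$$
\|q\|_{L^1}\le2\|\omega\|_{L^1}+\|u\|_{L^2}\|\nabla\rho\|_{L^2}. \qquad ∎
$$

## 5. Genericity and open problems

### 5.1. Proof of Corollary 1.5

(1) The complement of $\mathcal O$ is the kernel of the continuous linear map that sends the data to the tangential derivatives of $u_0^\varphi$, or of $\rho_0$, on the walls. The range of this map is infinite-dimensional. Indeed, for every $j\ge1$ the following data are admissible:
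$$
u_0=r\cos(2\pi jz/L)\,e_\varphi\quad\text{for (1.1)},\qquad(u_0,\rho_0)=\big(0,\cos(2\pi jx_1/L)\big)\quad\text{for (1.2)}. \tag{5.1}
$$
A proper closed subspace has empty interior, so $\mathcal O$ is open and dense.

(2) Theorems 1.1 and 1.3 give $\|u(t)\|_{H^1}\ge ct-C$. Use the energy bound and the inequality $\|u\|_{H^1}\le C\|u\|_{L^2}^{1-1/m}\|u\|_{H^m}^{1/m}$.

(3) Choose a neighborhood that is bounded in $C^1$ and on which the constants are uniform. The enstrophy is bounded on this neighborhood. Every solution starting there exceeds that bound after a fixed time, for as long as it exists.

(4) By (2), a steady flow lies outside $\mathcal O$. Adding any nonzero multiple of the data in (5.1) produces an element of $\mathcal O$, to which Theorem 1.1 or 1.3 applies. ∎

### 5.2. Rates, curved walls and three-dimensional perturbations

The exponents in Theorem 1.3 agree with those of the solution
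$$
u=(-tx_2,0),\qquad\rho=-x_1-\tfrac12t^2x_2,
$$
which has a uniform horizontal density gradient; see [17]. This solution is not periodic, so it does not prove that our rates are sharp. We do not know whether a global periodic solution satisfying (A3) can have $\|\omega(t)\|_{L^1}=O(t)$.

Two further questions remain. On a curved wall the potential is no longer minimal at every wall particle, and by Remark 1.6 condition (A3) does not force growth. It is open whether the enstrophy is nevertheless unbounded, or the solution singular, for an open dense set of data in such containers. Corollary 1.5 also concerns genericity within the axisymmetric class. The corresponding statement for all three-dimensional data in the cylinder would need a substitute for the transported scalar $\Gamma$.
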